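\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{A Short Proof of Power Weak Mixing for an Infinite Rank One
Transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that every finite product of nonzero powers of
the rank one infinite measure preserving transformation of Day, Grivna,
McCartney and Silva is ergodic. It uses only the Lebesgue density
theorem and two base $5$ expansions of each exponent.
\end{abstract}

\section{Introduction}

On a probability space, weak mixing of $T$ already forces every product
$T^{k_1}\times\cdots\times T^{k_r}$ of nonzero powers to be ergodic. A
transformation with this last property is called {\bf power weakly
mixing}. In infinite measure the property is much more restrictive.
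Kakutani and Parry \cite{kp} showed that ergodicity of one Cartesian
power need not pass to the next, and Adams, Friedman and Silva
\cite{afs2} showed that $T\times T^2$ can fail to be ergodic even when
all Cartesian powers of $T$ are ergodic. Day, Grivna, McCartney and
Silva \cite{dgms} constructed a rank one infinite measure preserving
transformation $T$ that is power weakly mixing. Further examples appear
in \cite{ghpsw} and \cite{d}, and Loh, Silva and Athiwaratkun
\cite{lsa} characterized the property in a class that contains $T$.

The proof in \cite{dgms} carries part of one arbitrary set into
another. It approximates the two sets by rectangles and follows the
pieces into which a level breaks as it travels through a column. The
resulting estimate depends on the distance between the rectangles, so
a double approximation lemma is needed to improve both approximations
while keeping that distance fixed. The sufficient condition for
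ergodicity in \cite[Section 2]{lsa} likewise asks for a matching of
sublevels for every relative position of two rectangles.

Here we prove the theorem of \cite{dgms} by estimating only the overlap
of a rectangle with its own image. Let $h_n$ be the height of the $n$th
column. For each $k\neq0$ we find an integer $a$ such that both
$T^{kh_n+a}$ and $T^{kh_n+a+1}$ return a fixed proportion of every
level of that column to itself. It follows that a set invariant under a
product of powers is invariant under $T$ in each coordinate separately,
and so is trivial. No double approximation or matching is needed, and
the constants depend only on the exponents.

The ingredients have a history. Comparing two return times that differ
by one is the idea of Chacon's proof of weak mixing \cite{c}.
Lemma~\ref{invariance} is an elementary form of an argument familiar
from essential values \cite{s} and from weak limits of powers; see
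\cite{kr} for such limits in infinite measure. Janvresse, Roy and de la
Rue \cite{jrr} obtain quasi-invariance under shifts of some of the
coordinates in their study of invariant measures for Cartesian powers
of the infinite Chacon transformation. Digit expansions of the
distances between sublevels are used in \cite[Section 5]{lsa}, the work
closest to ours, and the effect of a carry on these distances is used
in \cite{dodd}. Our contribution is to combine these ideas so that two
expansions of each exponent suffice.

Section 2 contains the approximation argument. In section 3 we recall
the construction of $T$ and prove the theorem.

\section{Approximation and Invariant Sets}

Let $X=[0,\infty)$ with Lebesgue measure $\mu$. Sets are measurable,
and relations between them hold up to null sets. A {\bf column} is a
finite sequence of disjoint intervals of equal length, called {\bf
levels}; their number is the {\bf height}. In this section $T$ is an
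invertible measure preserving transformation of $X$ built by cutting
and stacking from columns $\C_1,\C_2,\ldots$. All we use is that $T$
translates each level other than the top one onto the next, that the
unions of the levels of $\C_n$ increase to $X$, and that the lengths of
the levels tend to $0$.

Let $\nu=\mu^r$ be the product measure on $X^r$, and for $u\in\Z^r$ put
$$T_u=T^{u_1}\times\cdots\times T^{u_r}.$$
These maps preserve $\nu$ and satisfy $T_uT_v=T_{u+v}$. A {\bf
rectangle} in $\C_n$ is a product of $r$ levels of $\C_n$. It is {\bf
$(1-\epsilon)$-full} of a set $A$ if less than the proportion
$\epsilon$ of its measure lies outside $A$.

\begin{lem}\label{density}
If $\nu(A)>0$ and $\epsilon>0$, then for every sufficiently large $n$
some rectangle in $\C_n$ is $(1-\epsilon)$-full of $A$.
\end{lem}

\begin{proof}
By the Lebesgue density theorem \cite[Theorem 7.10]{r}, there is
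$x\in A$ such that $\nu(A\cap Q)/\nu(Q)\to1$ along cubes $Q$ that
contain $x$ and whose sides tend to $0$. For large $n$ the point $x$
lies in a rectangle in $\C_n$, and these rectangles are such cubes.
\end{proof}

\begin{lem}\label{invariance}
Let $S=T^{k_1}\times\cdots\times T^{k_r}$ and $u\in\Z^r$. Suppose there
are $\gamma>0$ and integers $H_n$ such that
$$\nu(T_uS^{H_n}Q\cap Q)\geq\gamma\,\nu(Q)$$
for every $n$ and every rectangle $Q$ in $\C_n$. Then $SE=E$ implies
$T_uE=E$.
\end{lem}

\begin{proof}
Suppose that $A=E\setminus T_uE$ has positive measure. Choose a
rectangle $Q$ in some $\C_n$ that is $(1-\gamma/2)$-full of $A$, and
let $R=T_uS^{H_n}$. Then
$$\nu(RA\cap A)\geq\nu(RQ\cap Q)-2\nu(Q\setminus A)>0.$$
But $RA\subset RE=T_uE$, which is disjoint from $A$. This contradiction
shows that $E\subset T_uE$. The same argument for the complement of $E$
gives the reverse inclusion.
\end{proof}

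\section{Power Weak Mixing of \boldmath$T$\unboldmath}

We recall the transformation of \cite{dgms}. The column $\C_1$ has the
single level $[0,1)$. Given $\C_n$, of height $h_n$, cut it into four
subcolumns of equal width. Place $h_n$ new levels, or {\bf spacers},
over the second subcolumn and one over the fourth, taking them
consecutively from the unused part of $X$. Stacking from left to right
gives $\C_{n+1}$. Thus
$$h_{n+1}=5h_n+1,$$
and the four subcolumns begin in $\C_{n+1}$ at the heights $ph_n$, where
$$p\in D=\{0,1,3,4\}.$$
The levels of $\C_n$ have length $4^{1-n}$ and total measure
$4^{1-n}h_n\to\infty$. So the columns define a rank one infinite
measure preserving transformation $T$ of $X$, to which section 2
applies.

\begin{lem}\label{returns}
For each integer $k\neq0$ there are $a\in\Z$ and $\gamma>0$ such that,
for every $n$ and every level $L$ of $\C_n$,
$$\mu(T^{kh_n+u}L\cap L)\geq\gamma\,\mu(L)
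\qquad\text{for } u=a \text{ and } u=a+1.$$
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{overlap}
\mu(T^dL\cap L)\geq4^{-m}\mu(L)\quad\text{if}\quad
d=\sum_{j=0}^{m-1}e_jh_{n+j},\quad e_j\in\{-4,\ldots,4\}.
\end{equation}
Let $L_0=L$, and let $L_{j+1}$ be the leftmost quarter of $L_j$, a
level of $\C_{n+j+1}$. The four quarters of $L_j$ are
$T^{ph_{n+j}}L_{j+1}$, $p\in D$. Hence $T^{\sum p_jh_{n+j}}L_m\subset L$
for all $p_0,\ldots,p_{m-1}\in D$. Since $D-D=\{-4,\ldots,4\}$, we can
write $e_j=p_j-q_j$ with $p_j,q_j\in D$. The set
$M=T^{\sum q_jh_{n+j}}L_m$ has measure $4^{-m}\mu(L)$, and both $M$ and
$T^dM$ lie in $L$. This proves (\ref{overlap}).

Now let $k>0$, and write $k=\sum_{j=0}^te_j5^j$ with $0\leq e_j\leq4$
and $e_t\geq1$. By induction $h_{n+j}=5^jh_n+(5^j-1)/4$. So the integer
$a=\sum_{j=0}^t e_j(5^j-1)/4$, which does not depend on $n$, satisfies
$$kh_n+a=\sum_{j=0}^te_jh_{n+j}.$$
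Adding $1=h_{n+t+1}-5h_{n+t}$ gives
$$kh_n+a+1=\sum_{j=0}^{t-1}e_jh_{n+j}+(e_t-5)h_{n+t}+h_{n+t+1}.$$
All coefficients on the right of these two equations lie in
$\{-4,\ldots,4\}$, so (\ref{overlap}) gives the lemma with
$\gamma=4^{-t-2}$. Finally, $\mu(T^{-d}L\cap L)=\mu(T^dL\cap L)$, so if
$a$ works for $k$ then $-a-1$ works for $-k$.
\end{proof}

\begin{thm}\label{main}
If $k_1,\ldots,k_r$ are nonzero integers, then
$S=T^{k_1}\times\cdots\times T^{k_r}$ is ergodic.
\end{thm}

\begin{proof}
Let $SE=E$, and consider the group $G=\{u\in\Z^r:T_uE=E\}$. Let $a_i$
and $\gamma_i$ be given by Lemma~\ref{returns} for $k_i$. If
$u_i\in\{a_i,a_i+1\}$ for each $i$, then every rectangle
$Q=I_1\times\cdots\times I_r$ in $\C_n$ satisfies
$$\nu(T_uS^{h_n}Q\cap Q)=\prod_{i=1}^r\mu(T^{k_ih_n+u_i}I_i\cap I_i)
\geq\gamma_1\cdots\gamma_r\,\nu(Q),$$
so $u\in G$ by Lemma~\ref{invariance}. The differences of these vectors
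$u$ include the standard basis of $\Z^r$. Therefore $G=\Z^r$.

Suppose that $E$ and its complement both have positive measure. By
Lemma~\ref{density} there are rectangles $Q$ and $Q'$ in a common
column, more than half full of $E$ and of its complement respectively.
Any two levels of a column differ by a power of $T$, so $Q'=T_uQ$ for
some $u\in\Z^r$. As $T_uE=E$, the rectangle $Q'$ is also more than half
full of $E$, which is impossible.
\end{proof}

\noindent{\bf Remarks.} 1. The product $S$ is also conservative, since
a wandering set of positive measure could be split into two parts of
positive measure, whose orbits would be disjoint invariant sets. Hence
for $\nu(A)>0$ the set $\bigcup_{H\geq1}S^HA$ is invariant, and so is
all of $X^r$. Thus for any $A$ and $B$ of positive measure there is
$H\geq1$ with $\nu(S^HA\cap B)>0$, which is the form in which the
theorem is proved in \cite{dgms}.

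\smallskip

2. The argument also covers the family described at the end of
\cite{dgms}. At each stage cut $\C_n$ into $c\geq3$ subcolumns, put one
spacer over the last, and put $h_n$ spacers over each member of a fixed
nonempty set of subcolumns that excludes the first and the last. Then
$h_{n+1}=bh_n+1$ for some $b>c$, and the subcolumns begin at the
heights $ph_n$ for $p$ in a set $D\subset\{0,\ldots,b-1\}$. This set
contains $0$, $1$ and $b-1$, and its consecutive elements differ by at
most $2$. For $0\leq e\leq b-1$, either $e$ or $e+1$ lies in $D$, so
$D-D=\{1-b,\ldots,b-1\}$. Lemma~\ref{returns} now follows as before,
using base $b$, with $a=\sum e_j(b^j-1)/(b-1)$ and $\gamma=c^{-t-2}$.
The proof of Theorem~\ref{main} is unchanged.

\end{document}
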